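\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Set-Up}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\stabirr}{\mathrm{stab.irr}}
\newcommand{\uniirr}{\mathrm{uni.irr}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\covgon}{\mathrm{cov.gon}}

\begin{document}

\title{Irrationality of Hypersurfaces via the Geometric Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

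\begin{abstract}
We give a short proof of R.~Yang's theorem that a very general hypersurface $X\subset\PP^{n+1}$ of degree $d\geq 2n+2$ has no correspondence with $\PP^n$ of degree less than $d-1$, so that $\stabirr(X)=\uniirr(X)=d-1$. The ramification and covering gonality estimates of the earlier proof are replaced by the linear independence of the eigenspaces of a matrix. The argument also covers $d=2n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n\geq 1$. Its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^n$. Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU}, building on \cite{BCD}, proved that it equals $d-1$ for a very general hypersurface of degree $d\geq 2n+1$.

Bastianelli \cite{B} defined the stable and unirational variants
\begin{align*}
\stabirr(X)&=\min\{\,\irr(X\times\PP^r)\mid r\geq 0\,\},\\
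\uniirr(X)&=\min\{\,\irr(T)\mid \dim T=n \text{ and } T \text{ dominates } X\,\},
\end{align*}
and computed them for smooth surfaces of degree at least $5$ in $\PP^3$. Yang \cite{Y} treated hypersurfaces of any dimension by means of the invariant
\[
\corr(X)=\min\{\,\deg(\Gamma\to\PP^n)\,\},
\]
where $\Gamma$ runs over the $n$-dimensional subvarieties of $\PP^n\times X$ that dominate both factors.

This note gives a simpler proof of the following three statements. For $d\geq 2n+2$ they are the main results of \cite{Y}. The additional degree $d=2n+1$ needs no separate argument.

\begin{mainthm}\label{thm:A}
If $X\subset\PP^{n+1}$ is a very general hypersurface of degree $d\geq 2n+1$, then
\[ \corr(X)=d-1. \]
\end{mainthm}

Since $\corr(X)$ is a lower bound for the other invariants (Lemma \ref{lem:compare}), this determines them as well.

\begin{mainthm}\label{thm:B}
For $X$ as in Theorem \ref{thm:A},
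\[ \stabirr(X)=\uniirr(X)=d-1. \]
\end{mainthm}

\begin{maincor}\label{cor:C}
For $X$ as in Theorem \ref{thm:A} and every $r\geq 1$,
\[ \irr(X\times\PP^r)=\irr(X)=d-1. \]
\end{maincor}

The proof in \cite{Y} adapts that of \cite{BDELU}, which is also the one presented in the survey \cite[\S2.1]{CM}. It starts from the fact, due to Lopez--Pirola \cite{LP} and Bastianelli--Cortini--De Poi \cite{BCD}, that the fibers of a correspondence of small degree lie on lines. The remaining intersections of these lines with $X$ sweep out subvarieties of $X$. If $S$ is one of them, of dimension $s>0$ and swept out by $e$ points of each line, one proves three estimates:
\[
e(n-s)\leq n,\qquad \covgon(S)\leq e,\qquad \covgon(S)\geq d-2n+s,
\]
where $\covgon$ denotes covering gonality. The first comes from the degree and the multiplicities of the ramification divisor of the family of lines. The third combines computations of Ein and Voisin with the theory of birational very ampleness developed in \cite{BDELU}. Together they bound $d$.

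We keep the starting point, but use none of the three estimates. Instead we observe that $S$ has geometric genus zero (Claim \ref{claim:key}). A top form on $S$ has trace zero on $\PP^n$, and the terms of this trace cannot cancel, because their kernels lie in different eigenspaces of one matrix. Theorem \ref{thm:A} then follows from Ein's theorem \cite{E} that all positive-dimensional subvarieties of $X$ have positive geometric genus. Some input of this kind is necessary: a smooth surface of degree $d\geq5$ that contains a rational curve has $\uniirr=d-2$ \cite[Theorem 1.2]{B}.

The matrix in question is classical. Its eigenvalues give the foci of the family of lines (see for instance \cite[\S3]{DM}), and adding the dimensions of its eigenspaces recovers the first estimate above. What appears to be new is its use to rule out cancellation in a trace.

Section 2 recalls traces and the family of lines attached to a correspondence, and Section 3 contains the argument. We include short proofs of the collinearity statement and of Ein's theorem, so that only standard general facts are assumed. In particular, the equality $\irr(X)=d-1$ of \cite{BDELU} is obtained along the way.

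\section{Correspondences}

The material of this section is known, and follows \cite[\S2 and Lemma 4.1]{BCD}. Varieties are irreducible and defined over $\CC$. For a projective variety $S$ we write $p_g(S)=h^0(K_{\widetilde S})$, where $\widetilde S$ is a resolution of $S$. Throughout, $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d$.

\begin{definition}
A \emph{correspondence of degree $m$} is an $n$-dimensional subvariety $\Gamma\subset\PP^n\times X$ that dominates both factors and has degree $m$ over $\PP^n$. Its fiber over a general $y\in\PP^n$ is a set of $m$ points, denoted $Z_y\subset X$.
\end{definition}

Allowing unions of such subvarieties would not change $\corr(X)$.

More generally, let $R\subset\PP^n\times X$ be any $n$-dimensional subvariety dominating $\PP^n$, and let $S$ be its image in $X$. Over a small ball $\Delta$ around a general point of $\PP^n$, the variety $R$ is the disjoint union of the graphs of holomorphic maps $r_1,\dots,r_e\colon\Delta\to S$. By generic smoothness these are submersions to the open set where $\widetilde S\to S$ is an isomorphism. If $\dim S>0$, then
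\begin{equation}\label{eq:trace}
r_1^*\omega+\dots+r_e^*\omega=0\qquad\text{for all }\omega\in H^0(K_{\widetilde S}).
\end{equation}
Indeed, the trace of a holomorphic form under a generically finite surjective morphism of smooth projective varieties is holomorphic \cite{M,G}. The left side is the trace of the pullback of $\omega$ to a suitable resolution of $R$, and $\PP^n$ has no nonzero holomorphic forms of positive degree.

\begin{thm}[{\cite[Theorem 2.5]{BCD}}]\label{thm:CB}
Suppose that $d\geq n+2$. Every correspondence has degree $m\geq d-n$. If $m\leq 2d-2n-3$, then the general fiber $Z_y$ is collinear.
\end{thm}

\begin{proof}
Say that a finite set $Z\subset\PP^{n+1}$ satisfies $\mathrm{CB}_k$ if no homogeneous polynomial of degree $k$ is nonzero at exactly one point of $Z$. As $K_X=\OO_X(d-n-2)$ and the branches of $\Gamma$ are local isomorphisms to $X$, equation \eqref{eq:trace} shows that $Z_y$ satisfies $\mathrm{CB}_{d-n-2}$. So it suffices to show that a nonempty set $Z$ satisfying $\mathrm{CB}_k$ has at least $k+2$ points, and is collinear if it has at most $2k+1$.

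If $|Z|\leq k+1$, a product of $k$ linear forms violates $\mathrm{CB}_k$. The second assertion is therefore vacuous for $k=0$, and we use induction on $k$. For any line $l$, the set $Z\setminus l$ satisfies $\mathrm{CB}_{k-1}$, as one sees by multiplying by a general linear form vanishing on $l$. Take $l$ through two points of $Z$. If $Z\setminus l$ is nonempty, it has at least $k+1$ and at most $2k-1$ points, so it lies on a line $l'$. Then $Z\setminus l'$ satisfies $\mathrm{CB}_{k-1}$ and has at most $k$ points, so it is empty.
\end{proof}

Here is the situation to be excluded when $X$ is very general.

\begin{setup}\label{setup}
The smooth hypersurface $X$ has degree $d\geq 2n+1$, and $\Gamma$ is a correspondence of degree $m\leq d-2$.
\end{setup}

Since $d-2\leq 2d-2n-3$, the general fiber $Z_y$ spans a line $l_y$. This line is not contained in $X$, for $p_g(X)>0$ and so $X$ is not covered by lines. Over an open subset of $\PP^n$, the cycles $l_y\cdot X$ thus form a divisor of relative degree $d$ in the family of lines. We regard its components as subvarieties of $\PP^n\times X$ by taking closures. One of them is $\Gamma$, and we call the others \emph{residual}.

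\begin{cor}\label{cor:residual}
In Set-Up \ref{setup}, no residual component dominates $X$, and the general line $l_y$ is transverse to $X$ at the points of $Z_y$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:CB}, a component dominating $X$ has degree at least $d-n>d/2$ over $\PP^n$. Hence $\Gamma$ is the only one, and it occurs with multiplicity one.
\end{proof}

\section{Proofs}

The main step does not require $X$ to be general.

\begin{claim}\label{claim:key}
In Set-Up \ref{setup}, let $S\subset X$ be the image of a residual component $R$. Then either $S$ is a point or $p_g(S)=0$.
\end{claim}

\begin{proof}
Put $s=\dim S$, and suppose that $s>0$ and $0\neq\omega\in H^0(K_{\widetilde S})$. Near a general point $y\in\PP^n$, let $r_1,\dots,r_e$ be the branches of $R$, and let $x$ be one branch of $\Gamma$. All differentials below are taken at $y$. The spaces
\[ K_j=\ker(dr_j)\subset T_y\PP^n \]
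have dimension $n-s$, which is positive by Corollary \ref{cor:residual}.

We first check that their sum is direct. Work in an affine chart $\CC^{n+1}$ containing $l_y\cap X$, and choose a holomorphically varying direction vector $v$ for the lines. Then
\[ r_j=x+t_jv, \]
where the $t_j$ are holomorphic functions whose values at $y$ are distinct and nonzero. Let
\[ A,B\colon T_y\PP^n\longrightarrow \CC^{n+1}/\CC v(y) \]
be the maps induced by $dx$ and $dv$. The map $A$ is invertible, because $x$ is a local isomorphism to $X$ and $l_y$ is transverse to $X$ at $x(y)$. Modulo $v(y)$ we have $dr_j=A+t_j(y)B$. So $K_j$ lies in the eigenspace of $A^{-1}B$ for the eigenvalue $-1/t_j(y)$. These eigenvalues are distinct, and therefore the sum of the $K_j$ is direct.

We can thus choose a complement $E$ to $K_1$ in $T_y\PP^n$ that contains $K_2,\dots,K_e$. It has dimension $s$. For $j\geq 2$ the map $dr_j$ is not injective on $E$, so the $s$-form $r_j^*\omega$ vanishes on $E$. On the other hand, $dr_1$ maps $E$ isomorphically onto $T_{r_1(y)}S$, and $\omega$ is nonzero at $r_1(y)$ because $y$ is general. So $r_1^*\omega$ does not vanish on $E$. This contradicts \eqref{eq:trace}.
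\end{proof}

The generality of $X$ enters only through the following result, due to Clemens \cite{C} for curves and to Ein \cite{E} in all dimensions.

\begin{thm}\label{thm:Ein}
If $X\subset\PP^{n+1}$ is a very general hypersurface of degree $d\geq 2n+1$, then $p_g(S)>0$ for every subvariety $S\subset X$ of positive dimension.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Projection from a point of $X$ gives $\corr(X)\leq\irr(X)\leq d-1$. If $\corr(X)\leq d-2$, we are in Set-Up \ref{setup}. By Claim \ref{claim:key} and Theorem \ref{thm:Ein}, every residual component maps to a point of $X$. Hence, for general $y$,
\[ l_y\cdot X=Z_y+D, \]
where $D$ is a fixed effective cycle of degree $d-m\geq2$. So the lines $l_y$ either pass through two fixed points or are tangent to $X$ at a fixed point. In both cases they lie in a fixed hyperplane. This is impossible, since $\Gamma$ dominates $X$.
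\end{proof}

For completeness we prove Theorem \ref{thm:Ein}. The proof is the twisted vector field argument of Clemens, Ein and Voisin \cite{C,E,V}, written in coordinates.

\begin{proof}[Proof of Theorem \ref{thm:Ein}]
Let $V$ be the space of homogeneous polynomials of degree $d$, and let $F\in V$ define $X$. The pairs $(F,S)$ are parametrized by countably many locally closed subvarieties of the relative Hilbert scheme over $V$. After stratifying, we may assume that each of these families admits a simultaneous resolution, and that its base is either smooth over $V$ or does not dominate $V$. A very general $F$ avoids the images of the non-dominant bases. Then every $S\subset X$ has a resolution $f\colon\widetilde S\to S\subset\PP^{n+1}$ which, for each $G\in V$, deforms to first order to a map into $\{F-\varepsilon G=0\}$. Such a deformation gives a section
\[
\sigma_G\in H^0\big(f^*T_{\PP^{n+1}}/T_{\widetilde S}\big)\quad\text{with}\quad dF(\sigma_G)=f^*G.
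\]
Here $dF$ denotes the map to $f^*\OO(d)$ induced by the normal bundle sequence of $X$. Its kernel is $N=f^*T_X/T_{\widetilde S}$.

Put $s=\dim S$ and $c=n-s$, and fix a point $p\in\widetilde S$ at which $f$ is an immersion. Choose coordinates $z_0,\dots,z_{n+1}$ so that $f(p)=[1:0:\dots:0]$ and the vectors $\partial_a=\partial/\partial z_a$, for $1\leq a\leq c$, span a complement to $df(T_p\widetilde S)$ in $T_{f(p)}X$. For these $a$ the polynomial $\partial_aF$ vanishes at $f(p)$, so we can write $z_0^2\,\partial_aF=\sum_{i\geq1}z_iG_{ai}$ with $G_{ai}\in V$. Then
\[ \tau_a=z_0^2\,\partial_a-\sum_{i\geq1}z_i\,\sigma_{G_{ai}} \]
is killed by $dF$. It is therefore a global section of $N(1)$, and its value at $p$ is the class of $\partial_a$.

Since $c\leq n-1\leq d-n-2$, the bundle $K_X(-c)$ has a section $\alpha$ that is nonzero at $f(p)$. The formula
\[
\omega(u_1,\dots,u_s)=\alpha\big(\tau_1,\dots,\tau_c,df(u_1),\dots,df(u_s)\big)
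\]
does not depend on the local lifts of the $\tau_a$ to $f^*T_X(1)$, because $\bigwedge^{s+1}T_{\widetilde S}=0$. The twists cancel, so it defines a holomorphic $s$-form on $\widetilde S$. This form is nonzero at $p$.
\end{proof}

It remains to pass from $\corr(X)$ to the other invariants. The next lemma combines the arguments of \cite[Lemma 2.2]{B} and \cite[Lemma 3.2]{Y}.

\begin{lem}\label{lem:compare}
If a projective variety $T$, of any dimension, admits a dominant rational map $g\colon T\dashrightarrow X$, then $\corr(X)\leq\irr(T)$.
\end{lem}

\begin{proof}
Let $h\colon T\dashrightarrow\PP^{\dim T}$ have degree $\irr(T)$. Replacing $T$ by an open subset, we may assume that $h$ is an \'etale morphism and $g$ is a smooth morphism. Fix $t\in T$, and choose an $n$-plane $\Lambda$ through $h(t)$ whose tangent space is complementary to $dh(\ker dg_t)$. The component $T'$ of $h^{-1}(\Lambda)$ through $t$ dominates both $\Lambda$ and $X$, and has degree at most $\irr(T)$ over $\Lambda$. The closure of $(h,g)(T')$ in $\Lambda\times X$ is then a correspondence of degree at most $\irr(T)$.
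\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
By Theorem \ref{thm:A} and Lemma \ref{lem:compare}, the numbers $\uniirr(X)$ and $\irr(X\times\PP^r)$, for $r\geq0$, are all at least $d-1$. Each of them is at most $\irr(X)$, and $\irr(X)\leq d-1$. So they all equal $d-1$, and hence so does $\stabirr(X)$.
\end{proof}

\end{document}
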